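# Exact rates for phase retrieval under Poisson and heavy-tailed noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate $x\in\mathbb C^n$ from $m\gtrsim n$ noisy sub-Gaussian intensity measurements. Under Poisson noise, the minimax error is of order $\min\{\|x\|,\sqrt{n/m}\}$ at every signal energy. For Gaussian measurements we also find the sharp constant. Under noise with a conditional $q$-th moment, $q>1$, the minimax error for $xx^*$ is of order $\sigma(n/m)^{\min\{1/2,\,1-1/q\}}$. One convex program, with no tuning parameter, attains all these rates with exponentially high probability. This closes the low-energy gap left by Huang, Li and Needell and answers their question on $1<q\le2$. We also determine the exact heavy-tailed rate of least squares, which shows that their heavy-tailed theorem fails for $2<q<4$.

## 1. Setting and previous results

Let $n\ge2$ and let $a_1,\dots,a_m$ be independent copies of $a\in\mathbb C^n$. Put
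$$\varepsilon=\sqrt{n/m},\qquad \mathcal A(Z)=(a_k^*Za_k)_{k\le m},\qquad \mathcal A^*(w)=\sum_kw_ka_ka_k^*.$$
We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_*$ for the nuclear norm. For Hermitian $M$, let $\|M\|_\circ^2=\|M\|_F^2+(\operatorname{tr}M)^2$. We assume throughout that, for all unit vectors $u$ and Hermitian $M$,
$$\mathbb Eaa^*=I,\qquad \mathbb Ee^{|a^*u|^2/K^2}\le2,\qquad \mathbb P\big(|a^*Ma|\ge\kappa\|M\|_\circ\big)\ge\kappa>0. \tag{D}$$
Constants $c,C>0$ depend only on $K,\kappa$ and on any subscripts shown.

Condition (D) covers the design of Huang, Li and Needell [HLN]: i.i.d. sub-Gaussian entries $\varphi$ with $\mathbb E\varphi=\mathbb E\varphi^2=0$, $\mathbb E|\varphi|^2=1$ and $\mathbb E|\varphi|^4=1+\mu>1$. Indeed, expansion gives $\mathbb E(a^*Ma)^2\ge\min(\mu,1)\|M\|_\circ^2$, Hanson–Wright gives $\mathbb E(a^*Ma)^4\le C\|M\|_\circ^4$, and Paley–Zygmund applies.

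The signal is $X=xx^*$, or more generally a matrix $X\succeq0$ of rank at most $r$, where $r\ge1$. There are two noise models.

* **Poisson:** given the design, the $y_k\sim\operatorname{Poisson}(a_k^*Xa_k)$ are independent.
* **Additive:** $y=\mathcal A(X)+\xi$, where the pairs $(a_k,\xi_k)$ are i.i.d. and $\mathbb E[\xi\mid a]=0$.

A *least squares solution* is a minimizer of $\|y-\mathcal A(Z)\|$, either over all $Z\succeq0$ or over all $Z=zz^*$. These are the two estimators of [HLN].

For $Z\succeq0$, let $z(Z)$ be a top eigenvector of length $\|Z\|^{1/2}$. Let $\operatorname{dist}(z,x)=\min_\phi\|e^{i\phi}z-x\|$. Then $d=\operatorname{dist}(z(Z),x)$ satisfies
$$d\cdot\max\{\|x\|,d\}\le3\|Z-xx^*\|_F. \tag{1}$$
To see this, choose the phase of $z=z(Z)$ so that $z^*x\ge0$. Then $2\|zz^*-xx^*\|_F^2\ge\|z-x\|^2\|z+x\|^2$ and $\|z+x\|\ge\max\{\|x\|,d\}$. Also $\|zz^*-xx^*\|_F\le2\|Z-xx^*\|_F$, since $zz^*$ is a best rank-one approximation of $Z$.

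**Previous results for Poisson noise.** Chen and Candès [CC] proved error $O(1)$ at high energy, with a lower bound for fixed $m/n$. McRae, Romberg and Davenport [MRD] obtained error $O(\varepsilon)$ when, roughly, $m\gtrsim n^3(1+\|x\|^{-2})$. Dirksen, Krahmer, Römer and Salanevich [DKRS] obtained $(1+\|x\|)\varepsilon^{1/2}$ up to logarithms.

The strongest statements for $m\gtrsim n$ are Theorems 1 and 2 of [HLN]. They give error $O(\varepsilon)$ for $\|x\|\gtrsim1$, and
$$\operatorname{dist}\lesssim\min\{\varepsilon\|x\|^{-1/2},\ \|x\|^{1/4}\varepsilon^{1/2}\}\qquad\text{for }\|x\|\lesssim1. \tag{2}$$
Their lower bound is of order $\varepsilon$ only when $\|x\|\gtrsim\varepsilon^{-1}\log^{3/2}m$ and $m\lesssim n^2/\log^3m$. They ask whether (2) can be improved to $(\|x\|\varepsilon)^{1/2}$.

**Previous results for heavy tails.** Let $\sigma=\|\xi\|_{L_q}$. For independent symmetric noise and $q>1$, Chen and Ng [CN] obtained error $\sigma\|x\|^{-1}\varepsilon^{1-1/q}\log^2m$. Theorem 4 of [HLN] states that least squares has $\|Z-xx^*\|_F\lesssim\sigma\varepsilon$ for $q>2$, with failure probability $O(m^{1-q/2}\log^qm+e^{-cn})$. The range $q\le2$ is left open there.

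Buna and Rebeschini [BR] and Das and Batra [DB] assume conditional fourth moments and obtain a statistical error proportional to $\sqrt{n\log n/m}$. They also allow adversarial corruption, which we do not consider.

## 2. New results

For $s\ge1$, define a norm on $\mathbb R^m$ by
$$\|v\|_{(s)}=\max\{\langle w,v\rangle:\|w\|_\infty\le1,\ \|w\|^2\le s\}=\min_{v=v'+v''}\big(\sqrt s\,\|v'\|+\|v''\|_1\big).$$
Our estimator is any solution of the semidefinite program
$$\widehat Z_s\in\operatorname*{argmin}_{Z\succeq0}\|y-\mathcal A(Z)\|_{(s)},\qquad \hat z_s=z(\widehat Z_s). \tag{3}$$
Solutions exist, because the objective is coercive on positive semidefinite matrices supported on the span of the $a_k$. The default choice is $s=n$. It needs no knowledge of the noise model, the noise level, the energy or the rank.

The case $s=1$ is least squares, and $s=m$ is the $\ell_1$ program of Candès and Li [CL]. The loss is Huber's loss with a jointly fitted scale [H, O]. A related square-root form was used for linear regression in [MNW].

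**Theorem 1 (Poisson noise at every energy).** Fix the signal.

(a) Let $s\ge n$ and $m\ge Crs$. With probability at least $1-3e^{-s}$,
$$\|\widehat Z_s-X\|_F\le C\sqrt{\operatorname{tr}X\cdot rs/m}.$$
If $X=xx^*$ and $r=1$, then on the same event
$$\operatorname{dist}(\hat z_s,x)\le C\min\{\|x\|,\sqrt{s/m}\}.$$

(b) Let $X=xx^*$, $m\ge Cn$ and $p\in\mathbb N$. With probability at least $1-2e^{-n}-m^{-p}$, every least squares solution satisfies
$$\|Z-xx^*\|_*\le C_p(\|x\|\varepsilon+\varepsilon^2),\qquad \operatorname{dist}(z(Z),x)\le C_p\,\varepsilon.$$

At low energy, (2) gives a small relative error only when $m\gg n/\|x\|^3$. Theorem 1 needs only $m\gg n/\|x\|^2$, that is, many more than $n$ expected photons. Its rate $\min\{\|x\|,\varepsilon\}$ also improves on the rate $(\|x\|\varepsilon)^{1/2}$ sought in [HLN]. This does not conflict with their Theorem 3(b), whose alternative hypotheses have norm much larger than $\|x\|$.

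For additive noise, $\sigma>0$ and $1<q\le2$, we use the condition
$$\mathbb E\big[|\xi|^qe^{|a^*u|^2/K^2}\big]\le2\sigma^q\quad\text{for all unit }u. \tag{N$_q$}$$
After enlarging $K$, which preserves (D), it holds in each of the following cases.

1. $\mathbb E[|\xi|^q\mid a]\le\sigma^q$. This includes independent noise in $L_q$.
2. $\|\xi\|_{L_p}\le\sigma$ for some $p>q$. Use Hölder's inequality and replace $K^2$ by $K^2p/(p-q)$. Thus the noise assumption of [HLN] implies $(\mathrm N_2)$.
3. $q=2$ and $\mathbb E[\xi^2\mid a]\le a^*Xa$, with $\sigma^2=C\operatorname{tr}X$. Use Cauchy–Schwarz and $\|a^*Xa\|_{L_2}\le2K^2\operatorname{tr}X$, and replace $K^2$ by $2K^2$. This includes Poisson noise.

**Theorem 2 (heavy tails).** Assume $(\mathrm N_q)$, $s\ge n$ and $m\ge Crs$. Put $\delta=\sigma(s/m)^{1-1/q}$. With probability at least $1-3e^{-s}$, simultaneously for all $X\succeq0$ of rank at most $r$,
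$$\|\widehat Z_s-X\|_F\le C\sqrt r\,\delta,\qquad \|\widehat Z_s-X\|_*\le Cr\delta.$$
For $r=1$, it follows that $\operatorname{dist}(\hat z_s,x)\le C\min\{\delta/\|x\|,\sqrt\delta\}$.

For $1<q\le2$, this doubles the exponent in [CN] and removes both the logarithms and the symmetry assumption. The exponent $1-1/q$ is familiar from robust linear regression [SZF].

**Theorem 3 (matching lower bounds).** Let $m\ge n$ and $\rho>0$, and let $\hat z$ be any estimator.

(a) In the Poisson model, there is $x$ with $\|x\|=\rho$ such that $\operatorname{dist}(\hat z,x)\ge c\min\{\rho,\varepsilon\}$ with probability at least $1/4$.

(b) Let $q>1$ and $\delta_q=\sigma(n/m)^{\min\{1/2,\,1-1/q\}}$. There are $x$ with $\|x\|=\rho$ and additive noise with $\mathbb E[|\xi|^q\mid a]\le\sigma^q$ such that $\operatorname{dist}(\hat z,x)\ge c_q\min\{\rho,\delta_q/\rho\}$ with probability at least $1/4$.

Bound (a) is attained by $\hat z_n$ on every sphere. Bound (b) is attained by $\hat z_n$ for $\rho\ge\sqrt{\delta_q}$, and by the zero estimator otherwise. Taking $\rho=\sqrt{\delta_q}$ and using (1) shows that the minimax errors over all signals are of order $\sqrt{\delta_q}$ for $x$ and $\delta_q$ for $xx^*$. Program (3) attains both.

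For Gaussian measurements we identify the constant. As usual in local minimax theory, we truncate the loss: $\ell_T(z,x)=\min\{\operatorname{dist}(z,x)^2,T\varepsilon^2\}$.

**Theorem 4 (sharp Poisson constant).** Let $a\sim\mathcal{CN}(0,I_n)$. For each $\eta\in(0,1)$ and each $T\ge T_0(\eta)$, there is $L=L(\eta,T)$ such that, whenever $m\ge Ln$ and $m\rho^2\ge Ln$,
$$(1-\eta)\frac{n-3/4}{m}\le\inf_{\hat z}\sup_{\rho\le\|x\|\le2\rho}\mathbb E\,\ell_T(\hat z,x)\le\sup_{\|x\|\ge\rho}\mathbb E\,\ell_T(\tilde z,x)\le(1+\eta)\frac{n-3/4}{m}.$$
The estimator $\tilde z$ is (3) followed by one explicit correction step. It does not depend on $\rho$.

Finally, we determine the heavy-tailed rate of least squares. For $q\ge2$, let
$$\Lambda=\min\{(n/m)^{1-2/q},\ n\,m^{1/q-1}\}.$$

**Theorem 5 (least squares needs four moments).** Let $q\ge2$ and $m\ge Cn$.

(a) Suppose $\|\xi\|_{L_q}\le\sigma$, and assume $(\mathrm N_2)$ if $q=2$. For $t\ge1$, with probability at least $1-2e^{-n}-t^{-q}$, for all $x$, every least squares solution satisfies
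$$\|Z-xx^*\|_*\le C_q\,t\,\sigma(\varepsilon+\Lambda).$$

(b) Take the design of [HLN] and $n\ge C$. There is symmetric noise, independent of the design, with $\|\xi\|_{L_q}=\sigma$ and the following property. If $\|x\|^2\le c\sigma\Lambda$, then with probability at least $1/32$ every least squares solution has $\operatorname{tr}Z\ge4c\sigma\Lambda$. If $m\ge n^2$, it also has $\|Z\|\ge4c\sigma\Lambda$.

With Theorem 3, this shows that the worst-case nuclear-norm error of least squares is of order $\sigma(\varepsilon+\Lambda)$. This is optimal for all $m\gtrsim n$ exactly when $q\ge4$.

**A correction to [HLN].** Take $2<q<4$, $m=n^2$ and $x=0$. With probability at least $1/32$, both least squares estimators satisfy
$$\|Z\|_F\ge\operatorname{dist}(z(Z),0)^2\ge c\sigma n^{2/q-1}\gg\sigma n^{-1/2}=\sigma\varepsilon.$$
So Theorem 4 of [HLN] is false in this range. Its proof uses the bound $\|\mathcal A^*(\xi)\|\lesssim\sigma\sqrt{mn}$ from their Theorem 6(b), which misses the contribution $|\xi_k|\|a_k\|^2$ of a single outlier. We use no result of [HLN] below.

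## 3. Two probabilistic lemmas

We use Bernstein's inequality in the following form [BLM, Theorem 2.10]. If the $U_k$ are independent and $\sum_k\mathbb E|U_k|^j\le j!\,v/2$ for all integers $j\ge2$, then
$$\mathbb P\Big(\sum_k(U_k-\mathbb EU_k)\ge\sqrt{2vt}+t\Big)\le e^{-t}. \tag{4}$$
Fix a $1/4$-net $\mathcal N$ of the unit sphere of $\mathbb C^n$ with at most $81^n$ points. For Hermitian $H$ we have $\|H\|\le2\max_{u\in\mathcal N}|u^*Hu|$ [V, Chapter 4].

Let $\mathcal M_r$ be the set of Hermitian matrices with at most $r$ negative eigenvalues. If $Z,X\succeq0$ and $\operatorname{rank}X\le r$, then $Z-X\in\mathcal M_r$, since its quadratic form is nonnegative on $\ker X$. This observation is used in [KS]. For $M\in\mathcal M_r$, with negative part $M_-$,
$$\|M\|_*=\operatorname{tr}M+2\operatorname{tr}M_-\le|\operatorname{tr}M|+2\sqrt r\|M\|_F\le3\sqrt r\|M\|_\circ. \tag{5}$$

**Lemma 6.** If $m\ge Crn$, then with probability at least $1-e^{-\kappa^2m/32}$,
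$$\sum_{k\notin S}(a_k^*Ma_k)^2\ge c_0m\|M\|_\circ^2\quad\text{for all }M\in\mathcal M_r\text{ and }|S|\le\kappa m/2, \tag{6}$$
where $c_0=\kappa^3/16$.

*Proof.* We use Mendelson's small-ball method [M]. Let $\phi(t)=\min\{1,(2|t|/\kappa-1)_+\}$ and
$$F=\sup_{M\in\mathcal M_r,\ \|M\|_\circ=1}\ \sum_k\big(\mathbb E\phi(a^*Ma)-\phi(a_k^*Ma_k)\big).$$
Let $\chi$ be a vector of independent random signs. Inequality (4) and the net give $\mathbb E\|\mathcal A^*(\chi)\|\le C\sqrt{mn}$. By symmetrization, contraction and (5),
$$\mathbb EF\le(12\sqrt r/\kappa)\,\mathbb E\|\mathcal A^*(\chi)\|\le\kappa m/8.$$
By the bounded differences inequality, $F\le\kappa m/4$ with the stated probability. Since $\mathbb E\phi(a^*Ma)\ge\kappa$, at least $3\kappa m/4$ indices then satisfy $|a_k^*Ma_k|\ge\kappa/2$. At least $\kappa m/4$ of them lie outside $S$. ∎

Let $\psi_\tau(t)=\max\{-\tau,\min\{t,\tau\}\}$, applied coordinatewise to vectors. Put $B=42K^2$.

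**Lemma 7.** Assume $(\mathrm N_q)$ and $s\ge n$, and let $\zeta=\psi_\tau(\xi)$. If $m\sigma^q\le s\tau^q$, then with probability at least $1-e^{-s}$,

* (i) $\|\mathcal A^*(\zeta)\|\le B\tau s$;
* (ii) $\big\|\sum_{k\in S}|\zeta_k|a_ka_k^*\big\|\le B\tau s$ for all $|S|\le2s$.

If $2e^8m\sigma^q\le s\tau^q$, then with probability at least $1-e^{-s}$,

* (iii) $\|\zeta\|^2\le s\tau^2/4$.

Conclusions (ii) and (iii) do not require $\mathbb E[\xi\mid a]=0$.

*Proof.* Fix $u\in\mathcal N$. Set $W_k=\zeta_k|a_k^*u|^2/(\tau K^2)$ and $W_k'=(|W_k|-1)_+$. For $j\ge2$ we have $|\zeta_k/\tau|^j\le|\xi_k/\tau|^q$, so $(\mathrm N_q)$ gives
$$\sum_k\mathbb E|W_k|^j\le2s\,j!.$$
Since $\mathbb E[\xi\mid a]=0$ and $|\xi_k-\zeta_k|\le|\xi_k|^q\tau^{1-q}$, we have $|\sum_k\mathbb EW_k|\le2s$. Since $W_k'\le\min\{|W_k|,W_k^2\}$, the $W_k'$ obey the same moment bounds, and $\sum_k\mathbb EW_k'\le4s$.

Apply (4) to $W_k$, $-W_k$ and $W_k'$, with $v=4s$ and $t=7s$. Outside an event of probability $3\cdot81^ne^{-7s}\le e^{-s}$, for all $u\in\mathcal N$ and $|S|\le2s$,
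$$\Big|\sum_kW_k\Big|\le17s,\qquad \sum_{k\in S}|W_k|\le|S|+\sum_kW_k'\le21s.$$
This proves (i) and (ii). No union bound over $S$ is needed, which is why no logarithm appears.

For (iii), the variables $U_k=\zeta_k^2/\tau^2\in[0,1]$ satisfy $\sum_k\mathbb EU_k\le e^{-8}s$. Hence $\mathbb E\exp(8\sum_kU_k)\le e^s$, and Markov's inequality applies. ∎

## 4. Analysis of the convex program

The main step is deterministic. Program (3) implicitly selects a clipping level. We show that this level cannot exceed any level at which the noise satisfies (i)–(iii).

**Proposition 8.** Suppose that (6) holds and $m\ge Crs$. Let $y=\mathcal A(X)+\xi$, where $X\succeq0$ has rank at most $r$ and $\xi\in\mathbb R^m$ is arbitrary. If $\zeta=\psi_{\tau_0}(\xi)$ satisfies (i)–(iii) at some level $\tau_0>0$, then
$$\|\widehat Z_s-X\|_\circ\le C\sqrt r\,\tau_0s/m.$$

*Proof.* Put $M=\widehat Z_s-X$, $h=\mathcal A(M)$ and $f=\xi-h$.

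*Step 1: optimality conditions.* There is a subgradient $w$ of $\|\cdot\|_{(s)}$ at $f$ with $\langle w,\mathcal A(\widehat Z_s-Z)\rangle\ge0$ for all $Z\succeq0$. In particular $\langle w,h\rangle\ge0$.

The vector $w$ maximizes $\langle w,f\rangle$ subject to $\|w\|_\infty\le1$ and $\|w\|^2\le s$. By Slater's condition there is $\tau\ge0$ such that $\tau(\|w\|^2-s)=0$ and $w$ maximizes $\langle w,f\rangle-\tau\|w\|^2/2$ on the cube. Therefore $\tau w=\psi_\tau(f)$, and $|w_k|=1$ whenever $|f_k|>\tau$. Both statements remain true if $\tau=0$. It follows that
$$\langle\psi_\tau(f),h\rangle\ge0,\qquad \|\psi_\tau(f)\|^2=s\tau^2,\qquad \#\{k:|f_k|>\tau\}\le s. \tag{7}$$

*Step 2: the error in terms of $\tau$.* Let $\lambda=\max\{1,\tau/\tau_0\}$, so that $|\psi_\tau(\xi_k)|\le\lambda|\zeta_k|$. Put
$$S_0=\{k:|\xi_k|>\tau_0\},\qquad S=S_0\cup\{k:|f_k|>\tau\}.$$
By (iii) and (7), $|S|\le2s\le\kappa m/2$. By (i), (ii) and the spectral decomposition of $M$,
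$$|\langle\zeta,h\rangle|\le B\tau_0s\|M\|_*,\qquad \sum_{k\in S}|\zeta_k||h_k|\le B\tau_0s\|M\|_*. \tag{8}$$
For $k\notin S$ we have $\psi_\tau(f_k)=\zeta_k-h_k$. For every $k$, monotonicity of $\psi_\tau$ gives
$$\psi_\tau(f_k)h_k\le\psi_\tau(\xi_k)h_k\le\lambda|\zeta_k||h_k|.$$
The first inequality in (7) now yields
$$\sum_{k\notin S}h_k^2\le\langle\zeta,h\rangle+(1+\lambda)\sum_{k\in S}|\zeta_k||h_k|\le3\lambda B\tau_0s\|M\|_*.$$
By (5) and (6),
$$\|M\|_\circ\le\frac{9B\sqrt r\,\lambda\tau_0s}{c_0m}. \tag{9}$$

*Step 3: $\tau\le\tau_0$.* Suppose instead that $\tau>\tau_0$, so $\lambda\tau_0=\tau$. By (iii), $\|\psi_\tau(\xi)\|\le\lambda\|\zeta\|\le\tau\sqrt s/2$. Since $\psi_\tau$ is nondecreasing and 1-Lipschitz, (7) gives
$$\frac{s\tau^2}4\le\|\psi_\tau(\xi)-\psi_\tau(f)\|^2\le\langle\psi_\tau(\xi)-\psi_\tau(f),h\rangle\le\langle\psi_\tau(\xi),h\rangle.$$
The vectors $\psi_\tau(\xi)$ and $\zeta$ agree outside $S_0$. So (8), (5) and (9) give
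$$\langle\psi_\tau(\xi),h\rangle\le3B\tau s\|M\|_*\le\frac{81B^2rs}{c_0m}\,s\tau^2.$$
This is a contradiction once $m>324B^2rs/c_0$. Hence $\lambda=1$ in (9). ∎

**Proof of Theorem 2.** Take $\tau_0=\sigma(2e^8m/s)^{1/q}$. By Lemmas 6 and 7, the hypotheses of Proposition 8 hold with probability at least $1-3e^{-s}$. This event does not depend on $X$. Conclude using (5) and (1). ∎

**Proof of Theorem 1(a).** Poisson noise satisfies $(\mathrm N_2)$ with $\sigma^2=C\operatorname{tr}X$. If $2e^8m\sigma^2>s$, then $\operatorname{tr}X\ge cs/m$, and both claims follow from Theorem 2.

Suppose that $2e^8m\sigma^2\le s$. We show that $\widehat Z_s=0$, which implies both claims. Let $\chi_k=\mathbf 1\{y_k>0\}$. Since $\mathbb E[\chi_k^2\mid a_k]\le a_k^*Xa_k$, these variables satisfy $(\mathrm N_2)$ with the same $\sigma$. Apply Lemma 6, and Lemma 7(ii)–(iii) at level $1$, taking $S$ to be the support of $\chi$. With probability at least $1-3e^{-s}$, we obtain (6) and
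$$\|\chi\|^2\le s/4,\qquad \|\mathcal A^*(\chi)\|\le Bs.$$
The counts are nonnegative integers, so $\psi_{\tau_0}(y)=\tau_0\chi$ for every $\tau_0\in(0,1]$. Thus Proposition 8 applies with signal $0$ and noise $y$ at every such level. Letting $\tau_0\to0$ gives $\widehat Z_s=0$. ∎

## 5. Least squares

Assume $(\mathrm N_2)$, fix $\tau\ge\sigma/\varepsilon$, and put $\zeta=\psi_\tau(\xi)$. With probability at least $1-2e^{-n}$, we have (6) for $r=1$ and Lemma 7(i) for $s=n$. For a least squares solution $Z$, put $M=Z-xx^*$ and $h=\mathcal A(M)$. Since $\|\xi-h\|\le\|\xi\|$,
$$\|h\|^2\le2\langle\xi,h\rangle\le2B\tau n\|M\|_*+2\|\xi-\zeta\|\,\|h\|.$$
By (5) and (6), $\|M\|_*\le C\|h\|/\sqrt m$. Hence
$$\|Z-xx^*\|_*\le C\big(B\tau\varepsilon^2+\|\xi-\zeta\|/\sqrt m\big). \tag{10}$$

**Proof of Theorem 1(b).** Put $\bar\rho=\max\{\|x\|,\varepsilon\}$ and $j=6p+2$. Take $\tau=D\bar\rho/\varepsilon$, where the constant $D\ge j$ is large enough that $\tau\ge\sigma/\varepsilon$. With $\lambda=|a^*x|^2$, we have
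$$\mathbb E\big[|\xi|^j\mathbf 1\{|\xi|>\tau\}\mid a\big]\le C_j\lambda^{j/2}.$$
For $\lambda\ge1$ this is the usual bound on central Poisson moments. For $\lambda<1$, the event forces $y>j$, so the left side is at most $\sum_{i>j}i^j\lambda^i/i!\le C_j\lambda^j$.

Let $V_k=|\xi_k-\zeta_k|/\bar\rho$. Since $\mathbb E\lambda^{j/2}\le C_j\bar\rho^j$, for $1\le l\le4p$ we get
$$m\,\mathbb EV_k^l\le C_p\,m(\bar\rho/\tau)^{j-l}\le C_p\,n\varepsilon^{2p}.$$
Rosenthal's inequality gives
$$\mathbb E\Big|\sum_k(V_k^2-\mathbb EV_k^2)\Big|^{2p}\le C_p\big[(m\mathbb EV_1^4)^p+m\mathbb EV_1^{4p}\big]\le C_pn^p\varepsilon^{2p}=C_pn^{2p}m^{-p}.$$
So $\sum_kV_k^2\le C_pn$ with probability at least $1-m^{-p}$. Both terms in (10) are then at most $C_p\bar\rho\varepsilon$. The bound on the distance follows from (1). ∎

**Proof of Theorem 5(a).** Let $\Gamma=\min\{m,m^2/n^2\}$, so that $\Lambda=\varepsilon^2\Gamma^{1/q}$. Take $\tau=t\sigma\max\{1/\varepsilon,\Gamma^{1/q}\}$. We have $\mathbb E(\xi_k-\zeta_k)^2\le\sigma^q\tau^{2-q}$ and $\mathbb P(\xi\ne\zeta)\le m(\sigma/\tau)^q$. Therefore
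$$\mathbb P\big(\|\xi-\zeta\|/\sqrt m>\tau\varepsilon^2\big)\le(\sigma/\tau)^q\min\{\varepsilon^{-4},m\}\le t^{-q}.$$
Now apply (10). ∎

**Proof of Theorem 5(b).** Let $k=\lceil n^2/m\rceil$ and $\tau=\sigma(m/(2k))^{1/q}$. Then $\tau\varepsilon^2\ge\sigma\Lambda/2$. Let the noise take each of the values $\pm\tau$ with probability $k/m$, and be zero otherwise.

Put $J=\{j:\xi_j\ne0\}$ and $J_+=\{j:\xi_j>0\}$. A binomial variable with integer mean has that mean as a median, and $\mathbb E|J|=2k$. So $k\le|J_+|\le|J|\le8k$ with probability at least $1/4$. Condition on such a noise vector.

Let $G$ be the $n\times|J|$ matrix with columns $a_j$, $j\in J$. Its entries are i.i.d., and $|J|/n$ is small. By the standard singular value bound [V, Theorem 4.6.1], whose proof also covers complex entries,
$$(n/2)I\preceq G^*G\preceq2nI$$
with probability at least $1/2$.

Set $u=G(G^*G)^{-1}\mathbf 1_{J_+}$ and $b=\mathcal A(uu^*)$. Then $a_j^*u=\mathbf 1\{j\in J_+\}$ for $j\in J$, and $\|u\|^2\le16k/n$. The remaining $a_j$ are independent of $u$. By Markov's inequality, with conditional probability at least $1/2$,
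$$\|b\|^2\le8k+Cm\|u\|^4\le Cmk^2/n^2.$$
Also $\|\mathcal A(xx^*)\|^2\le Cm\|x\|^4$ outside an event of probability $1/32$. All these events hold together with probability at least $1/16-1/32=1/32$.

Since $b$ and $\mathcal A(xx^*)$ are nonnegative, $\langle y,b\rangle\ge\langle\xi,b\rangle\ge\tau k$. Every nonnegative multiple of $uu^*$ is feasible for both least squares problems. Comparing $Z$ with the best multiple gives
$$\|y\|^2-\|y-\mathcal A(Z)\|^2\ge\langle y,b\rangle^2/\|b\|^2\ge c_1\tau^2n^2/m.$$
On the other hand, the left side is at most
$$2\langle\xi,\mathcal A(Z)\rangle+\|\mathcal A(xx^*)\|^2\le4\tau n\min\{\operatorname{tr}Z,\ 8k\|Z\|\}+Cm\|x\|^4.$$
If $\|x\|^2\le c\sigma\Lambda$ with $c$ small, we conclude that
$$\min\{\operatorname{tr}Z,\ 8k\|Z\|\}\ge c_1\tau\varepsilon^2/8\ge c_1\sigma\Lambda/16.$$
Finally, $k=1$ when $m\ge n^2$. Decreasing $c$ gives both claims. ∎

**Remark.** For $\|x\|\ll\varepsilon^2$, the bound (2) is smaller than the least squares bound in Theorem 1(b). In that range, however, (2) fails at its stated confidence $1-O(m^{-1}\log^4m+e^{-cn})$.

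Take Gaussian measurements, $m=n^2$ large, and $\|x\|^2=m^{-3/2}$. Fix $j$ and put $u=a_j/\|a_j\|^2$. With constant probability,
$$|a_j^*x|\ge\|x\|,\qquad \sum_k|a_k^*x|^2\le1,\qquad n/2\le\|a_j\|^2\le2n,\qquad \|\mathcal A(uu^*)\|\le C.$$
Given such a design, $y$ is the $j$-th basis vector with probability at least $\|x\|^2/e$. The comparison above then gives $c\le2a_j^*Za_j\le4n\|Z\|$. These events are disjoint for different $j$. So with probability at least $cm^{-1/2}$ the error is at least $c\varepsilon=cm^{-1/4}$, whereas (2) is of order $m^{-5/16}$. In particular, the term $\varepsilon^2$ in Theorem 1(b) is necessary.

## 6. Proof of Theorem 3

By the Gilbert–Varshamov bound, there are $N\ge\max\{2,e^{n/16}\}$ real unit vectors $v_j\perp e_1$ at pairwise distance at least $1$. For $0<\omega\le\rho/2$, put
$$x_0=\sqrt{\rho^2-\omega^2}\,e_1,\qquad x_j=x_0+\omega v_j\quad(1\le j\le N).$$
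These $N$ signals have norm $\rho$ and positive inner products. Hence $\operatorname{dist}(x_i,x_j)=\|x_i-x_j\|\ge\omega$.

We use Fano's method. Suppose the data laws $P_j$ satisfy $\mathrm{KL}(P_j\|Q)\le n/100$ for one reference law $Q$. Then for some $j$,
$$P_j\big(\operatorname{dist}(\hat z,x_j)\ge\omega/2\big)\ge1/4.$$
Otherwise the disjoint events $\{\operatorname{dist}(\hat z,x_j)<\omega/2\}$ would have average $P_j$-probability above $3/4$ and average $Q$-probability at most $1/N$. Data processing and convexity would then give the contradiction
$$n/100\ge\mathrm{KL}\big(\mathrm{Ber}(3/4)\,\|\,\mathrm{Ber}(1/N)\big)\ge\tfrac16\log N\ge n/96.$$
In each case below, $Q$ has i.i.d. observations and the same design law as the $P_j$.

**Poisson noise.** Under $Q$, use the intensity $\lambda_0=|a^*x_0|^2+\omega^2$. The added background prevents small denominators. For $\lambda=|a^*x_j|^2$ we have $|\lambda-\lambda_0|\le\omega\sqrt{\lambda_0}\,(1+|a^*v_j|)^2$. Thus
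$$\mathrm{KL}(P_j\|Q)\le m\,\mathbb E\frac{(\lambda-\lambda_0)^2}{\lambda_0}\le Cm\omega^2.$$
Take $\omega=c\min\{\rho,\varepsilon\}$.

**Additive noise, $q\ge2$.** Let $g_j=|a^*x_j|^2-|a^*x_0|^2$. By (D), $\|g_j\|_{L_l}\le C_l\rho\omega$ for every $l\ge1$. Use independent Gaussian noise with $L_q$ norm $\sigma$, and let $Q$ correspond to $x_0$. Then $\mathrm{KL}(P_j\|Q)\le C_qm\rho^2\omega^2/\sigma^2$. Take $\omega=c_q\min\{\rho,\sigma\varepsilon/\rho\}$.

**Additive noise, $1<q<2$.** Let $q'=q/(q-1)$ and $p=c_1n/m$, with $c_1\le1/2$ to be chosen. Put
$$\delta=(\sigma/3)\,p^{1-1/q},\qquad \omega=\min\{\rho/2,\delta/\rho\},\qquad \pi_i=\min\{1,p|i|^{q'}\}\quad(i\in\mathbb Z).$$
Under hypothesis $j$, given $a$, round $g_j/\delta$ randomly to an adjacent integer $R$ with mean $g_j/\delta$. Then $\mathbb E|R|^l\le C_l$. Let $V=R$ with probability $\pi_R$, and $V=0$ otherwise. With the convention $0/0=0$, observe
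$$y=|a^*x_0|^2+\delta V/\pi_V.$$
The noise $\xi=\delta V/\pi_V-g_j$ has conditional mean zero.

If $\pi_R\in\{0,1\}$, then $\delta V/\pi_V=\delta R$. Otherwise
$$\mathbb E\big[|\delta V/\pi_V|^q\mid R,a\big]=\pi_R^{1-q}\delta^q|R|^q=p^{1-q}\delta^q=(\sigma/3)^q.$$
In both cases, $\delta V/\pi_V-\delta R$ has conditional $L_q$ norm at most $2\sigma/3$. Since $|\delta R-g_j|\le\delta\le\sigma/3$, we get $\mathbb E[|\xi|^q\mid a]\le\sigma^q$.

The observation is the same function of $(a,V)$ under every hypothesis, so it suffices to bound the divergence for $(a,V)$. Under $Q$, let $V$ be independent of $a$, with $Q(V=0)=1-p$ and $Q(V=i)=p\,2^{-|i|-1}$ for $i\ne0$. For $i\ne0$,
$$P_j(V=i\mid a)\le p|i|^{q'}P_j(R=i\mid a).$$
Therefore
$$\frac1m\mathrm{KL}(P_j\|Q)\le-\log(1-p)+p\,\mathbb E\Big[|R|^{q'}\log\big(2^{|R|+1}|R|^{q'}\big)\mathbf 1\{R\ne0\}\Big]\le C_qp.$$
The constant $C_q$ does not depend on $c_1$. Choosing $c_1$ small completes the proof. ∎

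## 7. Proof of Theorem 4

### Upper bound

We use Le Cam's one-step method with a regularized Poisson score. Fix small $\alpha,\gamma>0$, depending on $\eta$. Fix $\beta\ge1$ with $3Te^{-\beta}\le\eta/8$. In this subsection, constants in $O(\cdot)$ may depend on $\alpha,\beta,\gamma$.

Compute $z=\hat z_{\beta n}$ from the first $\lceil\alpha m\rceil$ observations. For large $L$, Theorem 1(a) gives $\operatorname{dist}(z,x)=O(\varepsilon)$ outside an event of probability $3e^{-\beta n}$. The exceptional event contributes at most $\eta\varepsilon^2/8\le(\eta/4)(n-3/4)/m$ to the risk.

If $z=0$, output $0$. Otherwise put $u=z/\|z\|$ and $g=a^*u$, and write $a=\bar gu+a_\perp$. For fixed $z$, the variable $g\sim\mathcal{CN}(0,1)$ is independent of $a_\perp$. Define
$$b_l=\mathbb E\frac{|g|^{2l}}{|g|^2+\gamma}\quad(l=1,2),\qquad v(a)=\frac g{|g|^2+\gamma}\Big(\frac{a_\perp}{b_1}+\frac{\bar gu}{2b_2}\Big).$$
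Let $\tilde z$ be $z$ plus the average of
$$W=\frac{y-|a^*z|^2}{\|z\|}\,v(a)$$
over the remaining $m'\ge(1-2\alpha)m$ observations.

Condition on the first sample, outside the exceptional event. Choose the phase of $x$ so that $z^*x\ge0$, and put $h=x-z$. Then $t=u^*h$ is real and $\|h\|=O(\varepsilon)$. Since $\varepsilon\le L^{-1/2}\min\{1,\|x\|\}$, both $\|h\|$ and $\|h\|/\|z\|$ are $O(L^{-1/2})$. Also $\mathbb E\|v\|^4=O(n^2)$, and $\mathbb E|w^*v|^2=O(1)$ for unit $w$.

*Bias.* Let $\Delta=|a^*x|^2-|a^*z|^2$. Then
$$\Delta=\|z\|\big(2t|g|^2+\bar g\,a_\perp^*h+g\,h^*a_\perp\big)+|a^*h|^2.$$
We have $\mathbb Ea_\perp=0$, $\mathbb Ea_\perp a_\perp^*=I-uu^*$ and $\mathbb Ea_\perp a_\perp^{\mathsf T}=0$. So the three terms in parentheses, multiplied by $v$, have expectations $tu$, $h-tu$ and $0$. It follows that
$$\|\mathbb EW-h\|=\frac{\|\mathbb E[|a^*h|^2v]\|}{\|z\|}=O(\|h\|^2/\|z\|)=O(\varepsilon L^{-1/2}).$$

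*Variance.* We have $\mathbb E[(y-|a^*z|^2)^2\mid a]=\|z\|^2|g|^2+\Delta+\Delta^2$ and $\|\Delta\|_{L_4}=O(\|z\|\|h\|)$. By Cauchy–Schwarz,
$$\mathbb E\|W\|^2\le\mathbb E\big[|g|^2\|v\|^2\big]+O(nL^{-1/2})\le\frac{n-1}{b_1^2}+\frac1{4b_2^2}+O(nL^{-1/2}).$$

Combining the two bounds,
$$\mathbb E\|\tilde z-x\|^2\le\frac{n-3/4}{(1-2\alpha)\min\{b_1,b_2\}^2\,m}+O(\varepsilon^2L^{-1/2}).$$
As $\gamma\to0$, both $b_1$ and $b_2$ tend to $1$. Choose $\alpha,\gamma$ small and then $L$ large.

### Lower bound

Let $H$ be large, depending on $\eta$. Put $b=H/\sqrt m$ and $T_0=8H^2$. Identify $\mathbb R^{2n-1}$ with $\mathbb R\times\mathbb C^{n-1}$, and let
$$x_\theta=\tfrac32\rho\,e_1+\theta,\qquad \theta\in[-b,b]^{2n-1}.$$
For large $L$, we have $\|\theta\|\le\sqrt2H\varepsilon\le\sqrt2H\rho/\sqrt L\le\rho/2$. Thus $\rho\le\|x_\theta\|\le2\rho$, and the first coordinate of $x_\theta$ is at least $\rho$. Give the real coordinates of $\theta$ independent priors with density $b^{-1}\cos^2(\pi t/(2b))$. This density has Fisher information $\pi^2/b^2$.

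Let $e$ be a coordinate direction and $u=x_\theta/\|x_\theta\|$. Decomposing $a$ along $u$ as above, the Fisher information of the data in direction $e$ is
$$m\,\mathbb E\frac{\big(2\operatorname{Re}(\overline{a^*x_\theta}\,a^*e)\big)^2}{|a^*x_\theta|^2}=m\big[4(\operatorname{Re}u^*e)^2+2(1-|u^*e|^2)\big]\le2m(1+|u^*e|^2).$$
This is at most $4m$ for $e=e_1$. It is at most $2m(1+2H^2/L)$ in the other $2n-2$ directions.

The van Trees inequality [GL] states that the Bayes mean squared error of a scalar parameter is at least the reciprocal of the sum of the average data information and the prior information. Apply it to each coordinate, conditionally on the others. Every estimator $\hat\theta$ then satisfies
$$\mathbb E\|\hat\theta-\theta\|^2\ge\frac1m\left(\frac1{4+\pi^2/H^2}+\frac{2n-2}{2+4H^2/L+\pi^2/H^2}\right). \tag{11}$$

It remains to account for the phase. Given $\hat z$, rotate it to a vector $z'$ with nonnegative first coordinate. Let $\hat\theta$ be the projection of $z'-\frac32\rho e_1$ onto the cube. Write $x=x_\theta$ and $d=\operatorname{dist}(\hat z,x)=\|e^{i\phi}z'-x\|$. Since $z_1'\ge0$ and $x_1\ge\rho$,
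$$|z_1'-x_1|\le|e^{i\phi}z_1'-x_1|,\qquad |e^{i\phi}-1|\le2d/\rho.$$
The last $n-1$ coordinates of $x$ have norm at most $\|\theta\|$. Hence $\|z'-x\|\le d(1+2\|\theta\|/\rho)$. The squared diameter of the cube is at most $8H^2\varepsilon^2\le T\varepsilon^2$. Therefore
$$\|\hat\theta-\theta\|^2\le(1+3H/\sqrt L)^2\,\ell_T(\hat z,x_\theta).$$
Combine this with (11), and choose first $H$ and then $L$ large. Since $\frac14+\frac{2n-2}2=n-\frac34$, the lower bound follows. ∎

## References

* [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
* [BR] A. Buna, P. Rebeschini, Robust gradient descent for phase retrieval, AISTATS 2025, arXiv:2410.10623.
* [CC] Y. Chen, E. Candès, Solving random quadratic systems of equations is nearly as easy as solving linear systems, *Comm. Pure Appl. Math.* 70 (2017).
* [CL] E. Candès, X. Li, Solving quadratic equations via PhaseLift when there are about as many equations as unknowns, *Found. Comput. Math.* 14 (2014).
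* [CN] J. Chen, M. K. Ng, Error bound of empirical $\ell_2$ risk minimization for noisy standard and generalized phase retrieval problems, preprint, 2022.
* [DB] S. Das, J. Batra, Tractable Gaussian phase retrieval with heavy tails and adversarial corruption with near-linear sample complexity, AISTATS 2026, arXiv:2601.18245.
* [DKRS] S. Dirksen, F. Krahmer, P. Römer, P. Salanevich, Spectral method for low-dose Poisson and Bernoulli phase retrieval, arXiv:2502.13263.
* [GL] R. Gill, B. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995).
* [H] P. Huber, *Robust Statistics*, Wiley, 1981.
* [HLN] G. Huang, S. Li, D. Needell, Stable phase retrieval: optimal rates in Poisson and heavy-tailed models, arXiv:2510.00551 (October 2025).
* [KS] F. Krahmer, D. Stöger, Complex phase retrieval from subgaussian measurements, *J. Fourier Anal. Appl.* 26 (2020).
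* [M] S. Mendelson, Learning without concentration, *J. ACM* 62 (2015).
* [MNW] S. Minsker, M. Ndaoud, L. Wang, Robust and tuning-free sparse linear regression via square-root Slope, arXiv:2210.16808.
* [MRD] A. McRae, J. Romberg, M. Davenport, Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer, arXiv:2111.04652.
* [O] A. Owen, A robust hybrid of lasso and ridge regression, *Contemp. Math.* 443 (2007).
* [SZF] Q. Sun, W.-X. Zhou, J. Fan, Adaptive Huber regression, *J. Amer. Statist. Assoc.* 115 (2020).
* [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
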